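# The Approximation Threshold of Traffic-Oblivious Multi-Commodity Flow Network Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Minimum Multi-Commodity Flow Subgraph (MMCFS) problem takes a capacitated digraph $G$ and a retention ratio $\alpha\in(0,1)$. It asks for the fewest edges that can carry $\alpha\cdot T$ whenever $G$ can carry the traffic matrix $T$. Chimani and Ilsen gave a $\max(1/\alpha,2)$-approximation. They asked whether a better ratio is possible and what happens when edges have costs.

We answer both questions. For every fixed $\alpha$, it is NP-hard to achieve any constant ratio below $\max(1/\alpha,2)$, even on simple acyclic digraphs. For edge costs, we introduce a parameter $\gamma\ge1$, the distortion of the cost function. We give a $\max(1/\alpha,1+\gamma)$-approximation and prove that this ratio is optimal for every $\alpha$ and $\gamma$, unless P = NP. In particular, the ratio $\max(1/\alpha,2)$ extends from unit costs to all costs that are concave and non-decreasing in the capacity, while arbitrary costs admit no constant ratio.

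**Keywords:** multi-commodity flow, digraphs, hardness of approximation, LP rounding

## 1 Introduction

We determine the best polynomial-time approximation ratio for the network design problem Minimum Multi-Commodity Flow Subgraph (MMCFS), for every value of its parameter.

Chimani and Ilsen [5] introduced the problem as a model for saving energy in backbone networks. Such a network is sized for peak load, so some of its links can be switched off at night. The operator does not know the night-time traffic, only that it is at most an $\alpha$-fraction of some traffic that the full network could carry. The remaining links have to cope with every such pattern.

Formally, let $G=(V,E)$ be a loopless digraph with positive rational capacities $\mathit{cap}$. Parallel edges are allowed. A traffic matrix $T\colon V^2\to\mathbb Q_{\ge0}$ is *routable in* $A\subseteq E$ if there are non-negative $s$-$t$-flows of value $T(s,t)$, one for each pair $(s,t)$, that use only edges of $A$ and jointly respect the capacities. Given a rational *retention ratio* $\alpha\in(0,1)$, the set $A$ is *feasible* if $\alpha\cdot T$ is routable in $A$ for every $T$ that is routable in $E$.

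MMCFS asks for a feasible set of minimum cardinality. In *weighted* MMCFS, we are also given costs $c\colon E\to\mathbb Q_{>0}$ and minimize $c(A)=\sum_{e\in A}c(e)$. We write $\mathrm{OPT}$ for the optimum value.

The main theorem of [5] is a $\max(1/\alpha,2)$-approximation for MMCFS. That paper also shows that the analysis of this particular algorithm is tight when $\alpha>1/2$ or $1/\alpha$ is an integer. It leaves open whether another algorithm does better, whether there is any non-trivial lower bound on the ratio, and how the weighted problem behaves.

To state our answer, call $c(e)/\mathit{cap}(e)$ the *price* of the edge $e$. An instance has *distortion at most* $\gamma\ge1$ if, for all $e,h\in E$,

$$\frac{c(h)}{\mathit{cap}(h)}<\frac{c(e)}{\mathit{cap}(e)}\quad\Longrightarrow\quad c(e)\le\gamma\cdot c(h).$$

Unit costs have distortion 1.

**Our contribution.** For all rational $\alpha\in(0,1)$ and $\gamma\ge1$, we show that the best constant ratio achievable in polynomial time on instances of distortion at most $\gamma$ is exactly

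$$\max(1/\alpha,\ 1+\gamma),$$

assuming P ≠ NP (Corollary 17). For MMCFS itself, the threshold is $\max(1/\alpha,2)$.

We review earlier work in Section 2 and collect some basic facts in Section 3. Section 4 contains our main technical results, which are two gap reductions. The first rules out ratios below $1+\gamma$, and hence ratios below 2 for unit costs. The second rules out ratios below $1/\alpha$ for unit costs. Under a quasi-polynomial hardness assumption, it also applies when $1/\alpha$ is almost polynomial in the size of the graph. In Section 5, we give the matching algorithm for weighted instances. Its case of unit costs recovers the guarantee of [5].

## 2 Related Work

The closest work is [5]. Besides the approximation algorithm, it proves by a reduction from Set Cover that MMCFS is NP-hard for every fixed $\alpha$. It also shows that the number of edges needed *in addition to* a minimum equivalent digraph is hard to approximate within a sublogarithmic factor. As stated, neither result bounds the approximation ratio of MMCFS away from 1.

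For unit capacities and $\alpha\le1/|E|$, the problem coincides with Minimum Equivalent Digraph [5], for which a ratio slightly below $3/2$ was recently announced [10]. Our results show that small retention ratios are much harder under general capacities.

Ilsen, Otten, Aschenbruck, and Chimani [11] adapt the algorithm of [5] to bidirected networks in which each link is a bundle of at least $\lambda_{\min}$ separately switchable connections. They obtain the ratio $\max(1/(\alpha\lambda_{\min}),2)$, which equals the ratio of [5] for single connections. We are not aware of any earlier improvement for MMCFS, or of a constant-factor lower bound for fixed $\alpha$.

Label Cover is a standard source of hardness for directed network design, both without capacities [7] and with them [4]. In those problems, auxiliary edges may be free of charge, and the demands are chosen independently of the graph. In MMCFS, every edge is paid for, and every edge brings a demand proportional to its capacity.

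We build on several known ideas.

- Our first reduction uses a saturated path of length two, as in the Set Cover reduction of [5]. It combines this with many copies that share one core, as in hardness proofs for spanners [8, 12].
- The layers of our second reduction, and the decoding along a single coordinate, come from the multilayered PCP of Dinur, Guruswami, Khot, and Regev [6]. Feige's multi-prover system [9] is an earlier construction with soundness between all pairs of parties. Butterfly-like layers were combined with Label Cover in [3].
- Our algorithm uses the LP and the rank argument of [5]. We turn the rank argument into a matching, in the spirit of Lenstra, Shmoys, and Tardos [13].

## 3 Structural Results

We rely throughout on the fact that one traffic matrix decides feasibility. Regard each edge $e=st$ as a *commodity* that has to send $\alpha\cdot\mathit{cap}(e)$ units from $s$ to $t$.

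**Theorem 1** ([5, Theorem 3]). *A set $A\subseteq E$ is feasible if and only if all commodities $e\in E$ can be routed simultaneously in $A$.*

A *routing* will always mean a routing of these commodities. In a directed acyclic graph (DAG), the flow of each commodity decomposes into paths. We call an edge *forced* if it is the only path between its endpoints, and we call $(1-\alpha)\cdot\mathit{cap}(e)$ the *reserve* of $e$.

**Observation 2.** *A forced edge belongs to every feasible set. In every routing, the total flow of the other commodities over it is at most its reserve.*

*Proof.* The commodity of a forced edge $e$ has to send all of its $\alpha\cdot\mathit{cap}(e)$ units over $e$. ∎

Two natural classes of costs have small distortion.

**Observation 3.**

1. *Let $c(e)=\psi(\mathit{cap}(e))$, where $\psi$ is positive and non-decreasing on $(0,\infty)$ and $\psi(x)/x$ is non-increasing. Then the distortion is 1. This covers every concave, non-decreasing $\psi$ that is positive on $(0,\infty)$.*
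2. *If all costs lie in $[1,\gamma]$, then the distortion is at most $\gamma$.*

*Proof.* In the first case, if $h$ has a smaller price than $e$, then $\mathit{cap}(h)>\mathit{cap}(e)$, and hence $c(h)\ge c(e)$. The second case is immediate. ∎

## 4 Complexity

The two terms in $\max(1/\alpha,1+\gamma)$ need different reductions. In both, there are *choice edges*, whose commodities exactly fill the reserves of certain forced edges. There are also *test edges*, which represent constraints. To delete the test edges, a solution has to keep suitable choice edges.

**The factor $1+\gamma$.** A vertex cover of a hypergraph is a set of vertices that meets every hyperedge. We need a gap between covers that contain almost no vertices and covers that contain almost all of them.

**Theorem 4** ([6, Section 4]). *For every $\eta>0$, it is NP-hard to distinguish hypergraphs on $n$ vertices that have a vertex cover of size at most $\eta n$ from those in which every vertex cover has size at least $(1-\eta)n$.*

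In [6], this is proved for $k$-uniform hypergraphs with vertex weights, with the two bounds arbitrarily close to $1/(k-1)$ and $1$. As noted there, the weights can be removed by duplicating vertices. Theorem 4 follows by taking $k$ large.

**Theorem 5.** *Fix $\alpha\in(0,1)$, $\gamma\ge1$, and $\varepsilon>0$. It is NP-hard to approximate weighted MMCFS within $1+\gamma-\varepsilon$, even on simple DAGs with costs in $\{1,\gamma\}$ and no path longer than 3. In particular, it is NP-hard to approximate MMCFS within $2-\varepsilon$.*

*Proof.* Let $(X,\mathcal S)$ be a hypergraph with $n$ vertices and $m\ge1$ non-empty hyperedges. Let $\tau$ be the size of its smallest vertex cover. For a small constant $\eta>0$, put

$$B:=n+\sum_{S\in\mathcal S}|S|,\qquad k:=\lceil B/(\eta n)\rceil .$$

Create vertices $s_1,\dots,s_k$, two vertices $z_x,v_x$ for each $x\in X$, and a vertex $t_S$ for each $S\in\mathcal S$. Add the following edges, for all $j\le k$, $x\in X$, and $S\in\mathcal S$.

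| type | edges | capacity | cost |
|---|---|---|---|
| guard | $s_jz_x$ | $\alpha/(1-\alpha)$ | $1$ |
| core | $z_xv_x$, and $v_xt_S$ if $x\in S$ | $k/(1-\alpha)$ | $1$ |
| choice | $s_jv_x$ | $1$ | $\gamma$ |
| test | $s_jt_S$ | $1/m$ | $\gamma$ |

This is a simple DAG with no path longer than 3. The $kn$ guard edges are forced and have reserve $\alpha$. The $B$ core edges are forced and have reserve $k$. We claim that

$$\mathrm{OPT}=B+k(n+\gamma\tau).\tag{1}$$

For the upper bound, let $K$ be a minimum vertex cover. Keep the guard edges, the core edges, and all choice edges $s_jv_x$ with $x\in K$. Route the commodities as follows:

- each guard or core commodity over its own edge;
- each choice commodity $s_jv_x$ along the path $s_j,z_x,v_x$;
- each test commodity $s_jt_S$ along a path $s_j,v_x,t_S$ with $x\in K\cap S$.

Apart from its own commodity, a guard edge carries $\alpha$ and a core edge carries at most $k\alpha$. A kept choice edge carries at most $m\cdot\alpha/m\le1$. So all capacities are respected.

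For the lower bound, consider a routing in a feasible set $A$, and fix $j$. Let $K_j:=\{x\mid s_jv_x\in A\}$. If $x\notin K_j$, then the commodity $s_jv_x$ must use the guard edge $s_jz_x$, and it fills the reserve of that edge.

Now suppose that $s_jt_S\notin A$. This commodity then uses a path $s_j,v_x,t_S$ or $s_j,z_x,v_x,t_S$ with $x\in S$. In both cases $x\in K_j$. Hence we obtain a vertex cover by adding to $K_j$ one vertex of $S$ for each test edge $s_jt_S\in A$. So $A$ contains at least $\tau$ choice or test edges leaving $s_j$. Summing over $j$ and adding the forced edges proves (1).

Since $B\le\eta kn$, the two cases of Theorem 4 give

$$\mathrm{OPT}\le kn(1+\eta+\gamma\eta)\qquad\text{and}\qquad\mathrm{OPT}\ge kn(1+\gamma-\gamma\eta),$$

respectively. The quotient of these bounds tends to $1+\gamma$ as $\eta\to0$. ∎

**The factor $1/\alpha$.** In the reduction above, each choice edge has a private guard edge, which limits the gap to 2 for unit costs. For a larger gap, many choice edges must share their detours. We will route these detours through *hubs*.

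A kept choice edge of capacity 1 can then help in two ways. It can carry one unit of test flow itself, and it can release $\alpha$ units of capacity at a hub. In a yes-instance, all test flow travels on choice edges. In a no-instance, most test flow has to pass a hub in almost every step of its path. Releasing that much hub capacity takes about $1/\alpha$ times as many choice edges.

A *Label Cover* instance $\Psi$ consists of a simple bipartite graph $(U,W,F)$, a label set $\Sigma$, and a map $\pi_g\colon\Sigma\to\Sigma$ for each *constraint* $g\in F$. A labeling $\lambda\colon U\cup W\to\Sigma$ satisfies the constraint $g=uw$ if $\pi_g(\lambda(u))=\lambda(w)$. The value $\mathrm{val}(\Psi)$ is the largest fraction of constraints that one labeling satisfies. We use the PCP theorem [1, 2] and parallel repetition [14] in the following standard form; see [9, Section 2].

**Theorem 6.** *There is a constant $\kappa>0$ with the following property. Given $\ell\ge1$ and a 3SAT formula of size $\nu$, one can construct in time $\nu^{O(\ell)}$ a biregular Label Cover instance $\Psi$ with $|\Sigma|\le7^\ell$ and degrees at most $5^\ell$. If the formula is satisfiable, then $\mathrm{val}(\Psi)=1$. Otherwise, $\mathrm{val}(\Psi)\le2^{-\kappa\ell}$.*

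Call an instance *$q$-blocked* if it has the following three properties:

- $|U|=|W|$, and the graph is regular;
- $F$ is partitioned into *bicliques*, each isomorphic to $K_{q,q}$;
- all constraints of a biclique have the same map.

**Lemma 7.** *In time polynomial in $q$ and in its size, a biregular instance can be turned into a $q$-blocked instance with the same labels and the same value.*

*Proof.* Let $d_U$ and $d_W$ be the degrees on the two sides. Replace each $u\in U$ by $qd_U$ copies and each $w\in W$ by $qd_W$ copies. Replace each constraint $uw$ by constraints with the same map between all copies of $u$ and all copies of $w$.

Both sides now have $q|F|$ vertices, and all degrees equal $qd_Ud_W$. The copies of a constraint form a complete bipartite graph, which splits into bicliques $K_{q,q}$.

A labeling of the old instance lifts to the copies. Conversely, given a labeling of the copies, let each old vertex take the label of a uniformly random copy. In expectation, this satisfies the same fraction of constraints. ∎

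We now describe the reduction. Let $r\ge6$ be an integer, and put

$$q:=\big\lceil\max\{(2r+2)|\Sigma|^r,\ r^2/\alpha\}\big\rceil .\tag{2}$$

Let $\Psi$ be $q$-blocked, with $n$ vertices on each side and degree $d$. Note that $d\ge q$. We build a digraph $G(\Psi)$ as follows.

*Layers.* For $0\le i\le r$, let $X_i:=W^i\times U^{r-i}$. Layer $i$ has the vertex set $X_i\times\Sigma^r$.

*Slots and choice edges.* For $1\le i\le r$, a *slot of step $i$* is a pair $(x,y)\in X_{i-1}\times X_i$ such that $x_iy_i\in F$ and $x_k=y_k$ for all $k\ne i$. Each step has

$$N:=n^rd$$

slots. For each slot $(x,y)$ of step $i$ and each $a\in\Sigma^r$, add a choice edge from $(x,a)$ to $(y,a')$, where

$$a'_i=\pi_{x_iy_i}(a_i),\qquad a'_k=a_k\quad(k\ne i).$$

We call $a$ the *label* of this edge. In total there are $M:=rN|\Sigma|^r$ choice edges.

*Hubs.* Two choice edges of step $i$ belong to the same *block* if they have the same label, their slots agree outside coordinate $i$, and their constraints $x_iy_i$ lie in the same biclique. All constraints of a biclique have the same map. Therefore a block consists of all $q^2$ edges from a set of $q$ tails to a set of $q$ heads.

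For each block, add a *hub* vertex, an *entry edge* from each tail to the hub, and an *exit edge* from the hub to each head.

*Connectors.* For each $u\in U^r$, add a vertex $s_u$ with a *connector* to every $(u,a)$ in layer 0. For each $w\in W^r$, add a vertex $t_w$ with a connector from every $(w,a)$ in layer $r$.

*Tests.* A *test* is a tuple $\mathbf g=(g_1,\dots,g_r)\in F^r$. Writing $g_k=u_kw_k$, add the test edge $s_ut_w$. The test determines the tuples

$$x^i:=(w_1,\dots,w_i,u_{i+1},\dots,u_r)\in X_i\qquad(0\le i\le r)$$

and the slots $\sigma_i(\mathbf g):=(x^{i-1},x^i)$ for $1\le i\le r$. By regularity, each slot of step $i$ equals $\sigma_i(\mathbf g)$ for exactly $d^{r-1}$ tests. This is a $1/N$ fraction of all tests.

The capacities are as follows.

| type | number of edges | capacity | relevant quantity |
|---|---|---|---|
| choice | $M$ | $1$ | demand $\alpha$ |
| test | $Nd^{r-1}$ | $d^{1-r}/\alpha$ | demand $d^{1-r}$ |
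| entry | $M/q$ | $q\alpha/(1-\alpha)$ | reserve $q\alpha$ |
| exit | $M/q$ | $q\alpha/(1-\alpha)$ | reserve $q\alpha$ |
| connector | $2N\lvert\Sigma\rvert^r/d$ | $d/(1-\alpha)$ | reserve $d$ |

The total demand of the tests is $N$. We refer to entry edges, exit edges, and connectors as *support edges*. By (2) and $d\ge q$, their number is at most

$$(2r+2)N|\Sigma|^r/q\le N .\tag{3}$$

**Observation 8.** *The digraph $G(\Psi)$ is a simple DAG with no path longer than $2r+2$, and the following hold.*

1. *Every support edge is forced.*
2. *Every path between the endpoints of a choice edge, other than that edge, contains an entry edge.*
3. *Let $P$ be a path between the endpoints of the test edge of $\mathbf g$, other than that edge. Then there is $a\in\Sigma^r$ such that, for every $i$, the path $P$ meets layer $i$ in*
$$\big(x^i,\ (\pi_{g_1}(a_1),\dots,\pi_{g_i}(a_i),a_{i+1},\dots,a_r)\big).$$
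*In step $i$, it uses either a choice edge of the slot $\sigma_i(\mathbf g)$, or an entry edge followed by an exit edge.*

*Proof.* Give rank $-1$ to the vertices $s_u$, rank $2i$ to layer $i$, rank $2i-1$ to the hubs of step $i$, and rank $2r+1$ to the vertices $t_w$. Every edge increases the rank, and no two edges have the same endpoints. Support edges increase the rank by 1 and choice edges increase it by 2. This proves everything up to item 2.

For item 3, note that $P$ contains no test edge, since such an edge joins a source to a sink. So $P$ meets every layer. If $P$ passes a hub, then the vertices before and after the hub are joined by a choice edge of its block. Hence, in both cases, step $i$ changes only coordinate $i$, and it does so as a choice edge does. Since $P$ starts at $s_u$ and ends at $t_w$, this change is from $u_i$ to $w_i$, and it applies $\pi_{g_i}$ to the label. ∎

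Item 3 is the reason for having one hub per block. A hub provides extra capacity, but it does not let a path change its label arbitrarily.

**Lemma 9.** *If $\mathrm{val}(\Psi)=1$, then $\mathrm{OPT}\le(r+1)N$.*

*Proof.* Let $\lambda$ satisfy all constraints, and apply it to tuples coordinate-wise. Keep all support edges. In each slot $(x,y)$, keep the choice edge with label $\lambda(x)$. Its head is $(y,\lambda(y))$. By (3), we keep at most $(r+1)N$ edges.

Route each support commodity over its own edge. Route each choice commodity through the hub of its block, whether or not its edge is kept. Each entry or exit edge then receives $q$ choice commodities of demand $\alpha$, which equals its reserve.

Route the commodity of a test along the path

$$s_u,\ (x^0,\lambda(x^0)),\ \dots,\ (x^r,\lambda(x^r)),\ t_w,$$

using kept choice edges in all steps. Each kept choice edge receives $d^{r-1}$ tests of demand $d^{1-r}$, which equals its capacity. Each connector receives at most $d^r$ tests, so at most $d$ units, which is its reserve. ∎

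For the converse, fix an edge set $A$. For a slot $\sigma$, let $\Lambda(\sigma)\subseteq\Sigma^r$ be the set of labels of the choice edges of $\sigma$ that belong to $A$. Call a test $\mathbf g$ *consistent at $(i,j)$*, where $1\le i$ and $i+2\le j\le r$, if there are $a\in\Lambda(\sigma_i(\mathbf g))$ and $b\in\Lambda(\sigma_j(\mathbf g))$ with

$$b_{i+1}=\pi_{g_{i+1}}(a_{i+1}).$$

Call it *consistent* if this holds for some such pair $(i,j)$.

**Lemma 10.** *If $\mathrm{val}(\Psi)\le\alpha^2/r^7$ and $|A|\le rN/\alpha$, then at most a $2/r$ fraction of the tests is consistent.*

*Proof.* Put $D:=r^2/\alpha$. Call a slot *crowded* if $|\Lambda(\sigma)|>D$. Over all steps, at most $|A|/D\le N/r$ slots are crowded. Each slot belongs to a $1/N$ fraction of the tests. So at most a $1/r$ fraction of the tests has a crowded slot.

Fix a pair $(i,j)$, put $k:=i+1$, and fix all constraints of $\mathbf g$ except $g_k=u_kw_k$. Since $k>i$, the slot $\sigma_i(\mathbf g)$ depends only on $u_k$. Since $k\le j-1$, the slot $\sigma_j(\mathbf g)$ depends only on $w_k$.

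This defines a random labeling of $\Psi$. Each $u_k\in U$ independently picks a uniformly random element of $\Lambda(\sigma_i(\mathbf g))$ and takes its $k$-th coordinate as its label. Each $w_k\in W$ does the same with $\Lambda(\sigma_j(\mathbf g))$. A vertex whose set is empty takes an arbitrary label.

If $\mathbf g$ is consistent at $(i,j)$ and has no crowded slot, then $g_k$ is satisfied with probability at least $1/D^2$. Hence the fraction of constraints $g_k\in F$ for which $\mathbf g$ is such a test is at most

$$D^2\cdot\mathrm{val}(\Psi)\le1/r^3 .$$

Now average over the fixed constraints and sum over the fewer than $r^2$ pairs $(i,j)$. It follows that at most a $1/r$ fraction of the tests is consistent and has no crowded slot. ∎

**Lemma 11.** *If $\mathrm{val}(\Psi)\le\alpha^2/r^7$, then $\mathrm{OPT}\ge(r-5)N/\alpha$.*

*Proof.* Consider a routing in a feasible set $A$. We may assume that $|A|\le rN/\alpha$, as otherwise there is nothing to prove. By (2), the fraction of test edges that belong to $A$ is at most

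$$\frac{rN/\alpha}{Nd^{r-1}}\le\frac{r}{\alpha q}\le\frac1r .$$

Call a test *bad* if it is not consistent and its edge is not in $A$. By Lemma 10, the bad tests have total demand at least $(1-3/r)N$.

Consider a path that carries flow of a bad test. Suppose that it uses choice edges in three different steps. Then two of these steps, $i$ and $j$, satisfy $i+2\le j$. By Observation 8(3), the labels of these two edges have $(i+1)$-th coordinates $a_{i+1}$ and $\pi_{g_{i+1}}(a_{i+1})$, respectively. This makes the test consistent, a contradiction. So the path contains at least $r-2$ entry edges.

At least $M-|A|$ choice edges are missing from $A$. By Observation 8(2), each of their commodities sends its $\alpha$ units over entry edges.

The entry edges are forced, and their reserves sum to $(M/q)\cdot q\alpha=\alpha M$. Observation 2 therefore gives

$$\alpha\,(M-|A|)+(r-2)(1-3/r)N\le\alpha M .$$

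Thus $\alpha|A|\ge(r-2)(1-3/r)N\ge(r-5)N$. ∎

**Theorem 12.** *Fix $\alpha\in(0,1)$ and $\varepsilon>0$. It is NP-hard to approximate MMCFS within $1/\alpha-\varepsilon$. This holds even on simple DAGs whose maximum degree and longest path are bounded in terms of $\alpha$ and $\varepsilon$.*

*Proof.* Choose $r\ge\max\{6,\,6/(\alpha\varepsilon)\}$, and choose $\ell$ with $2^{-\kappa\ell}\le\alpha^2/r^7$. Apply Theorem 6, then Lemma 7 with $q$ as in (2), and construct $G(\Psi)$.

The numbers $r$, $\ell$, $|\Sigma|$, $q$, and $d$ are bounded by constants. So the reduction runs in polynomial time, and the degrees and path lengths in $G(\Psi)$ are bounded. By Lemmas 9 and 11, the gap between unsatisfiable and satisfiable formulas is at least

$$\frac{r-5}{\alpha(r+1)}=\frac1\alpha-\frac{6}{\alpha(r+1)}>\frac1\alpha-\varepsilon .\qquad∎$$

Lemmas 9–11 do not require $\alpha$ to be constant, so the bound persists for very small retention ratios.

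**Corollary 13.** *Fix $\varepsilon,\mu\in(0,1)$, and let $\alpha$ be part of the input. Unless every problem in NP can be solved in quasi-polynomial time, no polynomial-time algorithm achieves the ratio $(1-\varepsilon)/\alpha$ for MMCFS on all instances with $1/\alpha\ge2^{(\log|E|)^{1-\mu}}$.*

*Proof.* Fix $r\ge6/\varepsilon$. For a formula of size $\nu$, put

$$t:=\lceil(\log\nu)^{1/\mu}\rceil,\qquad\alpha:=2^{-t}.$$

Some $\ell=O(t)$ satisfies $2^{-\kappa\ell}\le\alpha^2/r^7$, and then $q=2^{O(t)}$. The reduction takes time $\nu^{O(t)}$, which is quasi-polynomial.

Moreover, $\log|E|=O(t\log\nu)=O(t^{1+\mu})$. Hence $(\log|E|)^{1-\mu}=O(t^{1-\mu^2})$, which is at most $t$ for large $\nu$. The gap is at least $(1-6/(r+1))/\alpha>(1-\varepsilon)/\alpha$. ∎

## 5 LP-based Approximation

We now match the lower bounds for all values of $\gamma$. As in [5], we solve a flow LP and keep every edge that carries flow. For unit costs, it is enough to show that there are no more lightly loaded edges than saturated ones [5, Lemma 12]. With general costs, we have to assign to each lightly loaded edge a saturated edge of its own that is not much cheaper.

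Let $f_e\colon E\to\mathbb R_{\ge0}$, for $e\in E$, be flows that satisfy the demands of the commodities, without regard to capacities. Their *load vector* is $\sum_{e\in E}f_e\in\mathbb R^E$. Let $Y_\infty$ be the convex set of all such load vectors, and let

$$Y:=\{y\in Y_\infty\mid y\le\mathit{cap}\}.$$

The set $Y$ is a polytope, and it contains $\alpha\cdot\mathit{cap}$.

Write $\chi_e\in\mathbb R^E$ for the unit vector of the edge $e$. Define the vector

$$p(e):=\Big(\frac{c(e)}{\mathit{cap}(e)},\ \frac1{\mathit{cap}(e)},\ \chi_e\Big),$$

and extend it linearly by $p(y):=\sum_ey(e)\,p(e)$. We compare these vectors in the lexicographic order $\prec$. The first coordinate of $p(y)$ is the LP objective. The second breaks ties in favor of edges with large capacity. The remaining coordinates equal $y$, so $p$ is injective.

The algorithm computes the unique $y^*\in Y$ that minimizes $p$, and returns

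$$A:=\{e\in E\mid y^*(e)>0\}.$$

To find $y^*$, we solve $|E|+2$ linear programs in the flow variables, each over the optimal face of the previous one. Every optimal value is attained at a vertex of the original flow polytope and thus has polynomial encoding length. So the algorithm runs in polynomial time.

By Theorem 1, the set $A$ is feasible. Also, a routing in an optimal solution has a load vector in $Y$ that vanishes outside this solution. Therefore

$$\sum_{e\in E}c(e)\,\frac{y^*(e)}{\mathit{cap}(e)}\le\mathrm{OPT}.\tag{4}$$

Define the sets of saturated and lightly loaded edges by

$$H:=\{e\mid y^*(e)=\mathit{cap}(e)\},\qquad L:=\{e\mid0<y^*(e)<\alpha\cdot\mathit{cap}(e)\}.$$

**Lemma 14.** *For every $e=st\in L$, there is an $s$-$t$-path $P_e$ avoiding $e$ such that, with $z_e:=\sum_{h\in P_e}\chi_h-\chi_e$, the following hold.*

1. *$y^*\pm\theta z_e\in Y_\infty$ for all sufficiently small $\theta>0$.*
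2. *$p(h)\prec p(e)$ for all $h\in P_e$.*

*Proof.* Fix flows with load vector $y^*$. The load of $e$ is smaller than the demand of the commodity $e$. So a decomposition of $f_e$ into paths and cycles contains an $s$-$t$-path $P_e$ that avoids $e$.

Moving $\theta$ units of the commodity $e$ from $P_e$ to $e$ gives the load vector $y^*-\theta z_e$. Since $y^*(e)>0$, some commodity has positive flow on $e$. Moving $\theta$ units of that commodity from $e$ to $P_e$ gives $y^*+\theta z_e$. This proves item 1.

The first move increases only the load of $e$, which is not saturated. Hence $y^*-\theta z_e\in Y$ for small $\theta$. As $y^*$ is the unique minimizer, we get $p(z_e)\prec0$, that is,

$$\sum_{h\in P_e}p(h)\prec p(e).$$

Every summand is lexicographically positive, so item 2 follows. ∎

**Lemma 15.** *If the distortion is at most $\gamma$, then there is an injection $\varphi\colon L\to H$ with $c(e)\le\gamma\cdot c(\varphi(e))$ for all $e\in L$.*

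*Proof.* Let $Q\in\{0,1\}^{L\times H}$ be the matrix with $Q(e,h)=1$ if and only if $h\in P_e$. Since $L$ and $H$ are disjoint, row $e$ of $Q$ is the restriction of $z_e$ to $H$. We first show that the rows are linearly independent.

Suppose that $z:=\sum_{e\in L}\beta_ez_e$ vanishes on $H$ for some $\beta\ne0$. By Lemma 14(1) and convexity, $y^*\pm\theta z\in Y_\infty$ for small $\theta>0$. These two vectors also respect the capacities, because $z$ vanishes on all saturated edges. The minimality of $y^*$ now gives $p(z)\succeq0$ and $-p(z)\succeq0$. So $p(z)=0$, and hence $z=0$.

On the other hand, among the edges with $\beta_e\ne0$, choose $e$ with the largest $p(e)$. By Lemma 14(2), it lies on no path $P_{e'}$ with $\beta_{e'}\ne0$. Hence $z(e)=-\beta_e\ne0$, a contradiction.

Thus $Q$ has a non-singular $|L|\times|L|$ submatrix. A non-zero term in the expansion of its determinant gives an injection $\varphi\colon L\to H$ with $\varphi(e)\in P_e$ for all $e\in L$.

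Let $h=\varphi(e)$. By Lemma 14(2), $p(h)\prec p(e)$. If $h$ has a smaller price than $e$, then $c(e)\le\gamma\,c(h)$ by the definition of distortion. Otherwise the prices are equal, and the second coordinate of $p$ shows that $\mathit{cap}(h)\ge\mathit{cap}(e)$. In this case $c(h)\ge c(e)$. ∎

**Theorem 16.** *On instances of distortion at most $\gamma$, the set $A$ is a $\max(1/\alpha,1+\gamma)$-approximation for weighted MMCFS.*

*Proof.* Put $\rho:=\max(1/\alpha,1+\gamma)$ and $R:=A\setminus(H\cup L)$. Every $e\in R$ has $y^*(e)\ge\alpha\cdot\mathit{cap}(e)$, so (4) yields $c(H)+\alpha\,c(R)\le\mathrm{OPT}$. Lemma 15 yields $c(L)\le\gamma\,c(H)$. Together,

$$c(A)\le(1+\gamma)\,c(H)+c(R)\le\rho\,\big(c(H)+\alpha\,c(R)\big)\le\rho\cdot\mathrm{OPT}.\qquad∎$$

By Observation 3, the instances in Theorem 5 have distortion at most $\gamma$, and those in Theorem 12 have distortion 1. These two theorems and Theorem 16 therefore give our main result.

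**Corollary 17.** *Fix rational numbers $\alpha\in(0,1)$ and $\gamma\ge1$. On instances of distortion at most $\gamma$, weighted MMCFS can be approximated within $\max(1/\alpha,1+\gamma)$ in polynomial time. Every smaller constant ratio is NP-hard to achieve, even on simple DAGs. In particular, unless P = NP:*

1. *the best constant ratio for MMCFS is exactly $\max(1/\alpha,2)$;*
2. *the same ratio is the best one for the class of costs that are concave and non-decreasing in the capacity;*
3. *for arbitrary costs, no constant ratio is achievable for any fixed $\alpha$.*

## 6 Conclusion and Open Questions

We have determined the approximation threshold of MMCFS for every retention ratio. The guarantee $\max(1/\alpha,2)$ of Chimani and Ilsen is optimal among all polynomial-time algorithms, unless P = NP. It is the case $\gamma=1$ of the threshold $\max(1/\alpha,1+\gamma)$ for the weighted problem, which LP rounding attains for all $\alpha$ and $\gamma$.

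Our reductions use edge directions and non-uniform capacities. They do not settle the threshold for uniform capacities, or for the bidirected model of [11]. They also depend on reserves that are filled exactly. It would be interesting to know how much the ratio improves if the computed subgraph only needs to support a retention ratio slightly below $\alpha$.
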